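# Polymatroids of linear forms: determinantal equations, linear quotients, and the fiber type conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Substitute arbitrary linear forms for the variables of a polymatroidal ideal. The resulting ideals include the ideals of generalized star configurations and all products of ideals of linear subspaces. We determine all linear relations among their generators. These relations are spanned by explicit determinants, which give a universal Gröbner basis for the special fiber inside its toric ring. We deduce that the ideals have linear quotients and that their multi-Rees algebras are of fiber type. In particular, we prove the conjecture of Burity, Tohăneanu and Xie that every ideal generated by $a$-fold products of linear forms is of fiber type, and we give the defining equations of its Rees algebra. All results hold over every field.

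## 1. Introduction

Let $K$ be a field and $R=K[x_1,\dots,x_k]$. Let $\ell_1,\dots,\ell_n$ be nonzero linear forms spanning $R_1$, possibly with repetitions. Let $M$ be their matroid on $E=[n]$. For a flat $F$ put $\mathfrak p_F=(\ell_i:i\in F)$. Write $\ell^b=\prod_i\ell_i^{b_i}$ and $b(A)=\sum_{i\in A}b_i$.

A *polymatroid of degree $d$* is a set
$$P=\{b\in\mathbb Z^E:\ b(A)\le\rho(A)\text{ for all }A\subseteq E,\ \ b(E)=\rho(E)=d\},$$
where $\rho$ is an integer-valued, nondecreasing, submodular function with $\rho(\emptyset)=0$. Then $P\subset\mathbb N^E$, and we study the ideal
$$I_P=(\ell^b:b\in P)\subset R.$$
This class of ideals is closed under products. It contains:

* the polymatroidal monomial ideals, when the $\ell_i$ are independent;
* all products $J_1\cdots J_r$ of ideals generated by linear forms, and more generally all sums $\sum_{b\in P}J_1^{b_1}\cdots J_r^{b_r}$ over a polymatroid;
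* the ideals $I_a$ of *generalized star configurations*, generated by the $a$-fold products $\ell_{i_1}\cdots\ell_{i_a}$ with $i_1<\dots<i_a$.

The special fibers of the $I_P$ are the coordinate rings of the images of the wonderful variety of the arrangement under the linear systems of generalized permutohedra. Among these images are reciprocal planes, multiview varieties, and log canonical models of arrangement complements [EFL].

### Previous results

*Resolutions.* Polymatroidal ideals have linear quotients [HT]. Products of linear ideals have linear resolutions [CH] and linear quotients [CT]. Anzis, Garrousian and Tohăneanu [AGT] computed the degree and the number of generators of $I_a$ from the Tutte polynomial, and conjectured that $I_a$ has a linear resolution. Burity, Tohăneanu and Xie [BTX] proved this, and [BT] studies the Betti numbers.

*Rees algebras.* An ideal is of *fiber type* if its Rees algebra is defined by the equations of its symmetric algebra and of its special fiber. It is conjectured in [BTX, Introduction] that every $I_a$ is of fiber type. For arrangements of distinct hyperplanes, this was known for $a=n-1$ [GST] and for $a=n-2$, $k=3$ [BTX]. Sufficient conditions for star configurations are given in [CoDG]. Polymatroidal monomial ideals are of fiber type [HHV]. The conjecture does not follow formally from the linearity of the resolutions of all powers, even for ideals generated by products of linear forms [BCV, Example 2.6].

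*Special fibers.* Equations were known for reciprocal planes [PS], for closures of linear spaces in products of lines [AB], for multiview varieties [AST, Li, CDG], and for $a=n-2$, $k=3$ [BTX]. For general $P$, Eur, Fink and Larson [EFL] proved a vanishing theorem which shows that the special fiber is normal and Cohen–Macaulay. Their proof shows that the relevant torus degenerations are reduced, while avoiding an explicit description of them.

### Results

Let $S=K[y_1,\dots,y_n]$, and let $\pi:S\to R$ send $y_i$ to $\ell_i$. Put
$$U=S_1\cap\ker\pi,\qquad S_P=\operatorname{span}\{y^b:b\in P\},\qquad Z_P=S_P\cap\ker\pi,\qquad V_P=\pi(S_P).$$
Write $NP$ for the $N$-fold Minkowski sum of $P$. The special fiber of $I_P$ is $\bigoplus_N V_{NP}$. It is the quotient of the toric ring $\bigoplus_N S_{NP}$ by the ideal $\bigoplus_N Z_{NP}$.

For $f=\sum_i\gamma_iy_i$ write $f|_A=\sum_{i\in A}\gamma_iy_i$. Take disjoint nonempty sets $A_1,\dots,A_m\subseteq E$ and forms $f_1,\dots,f_m\in U$ supported on their union. The determinant
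$$D=\det\big(f_p|_{A_q}\big)_{1\le p,q\le m}$$
lies in $\ker\pi$, because the row sums of the matrix do. Suppose $c\in\mathbb Z^E$ satisfies
$$c+e_{i_1}+\dots+e_{i_m}\in P\qquad\text{for all }i_1\in A_1,\dots,i_m\in A_m .$$
Then $y^cD\in Z_P$. We call it a *determinantal relation of $P$*. For example, for six general linear forms in three variables, the eight generators of $(\ell_1,\ell_2)(\ell_3,\ell_4)(\ell_5,\ell_6)$ satisfy one relation, which is a $3\times3$ determinant.

**Theorem A (equations).** *For every polymatroid $P$, the determinantal relations span $Z_P$. Those of $NP$ with $N\le k+1$ form a universal Gröbner basis of the ideal $\bigoplus_N Z_{NP}$. That is, for every $\omega\in\mathbb R^E$ with $\mathbb Q$-linearly independent entries, their terms of lowest $\omega$-weight generate the initial ideal.*

Let $\mathcal T$ be the Bergman fan of $M$: the set of $v\in\mathbb R^E$ for which every set $\{i:v_i\ge t\}$ is a flat. Fix $\omega\in\mathbb R^E$. A *witness* for $b\in P$ is a vector $v\in\mathcal T$ such that $b$ minimizes the linear function $v-\omega$ on $P$. Call $b$ *standard* if it has a witness. For standard $b$ put
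$$F_b=\{i\in E:\ v_i>\min\nolimits_h v_h\text{ for every witness $v$ of }b\}.$$

**Theorem B (resolutions).** *Let $\omega$ be injective on $P$.*

1. *The $\ell^b$ with $b$ standard minimally generate $I_P$. In order of decreasing weight they have linear quotients: each $F_b$ is a flat, and*
$$(\ell^{b'}:\ b'\in P,\ \omega\cdot b'>\omega\cdot b):\ell^b=\mathfrak p_{F_b}.$$
2. *The ideal $I_P$ has a linear resolution, with Betti numbers*
$$\sum_i\beta_i(I_P)\,t^i=\sum_{b\text{ standard}}(1+t)^{\operatorname{rk}F_b}.$$
*In particular, they depend only on $P$ and $M$.*
3. *$I_P=\bigcap_F\mathfrak p_F^{\,z(F)}$, where $F$ runs over the flats and $z(F)=\min_{b\in P}b(F)$.*

**Theorem C (Rees algebras).** *Let $P_1,\dots,P_r$ be polymatroids. Let $\mathcal R=R[I_{P_1}t_1,\dots,I_{P_r}t_r]$, with special fiber $\mathcal F=K[V_{P_1}t_1,\dots,V_{P_r}t_r]$. The kernel of $R\otimes_K\mathcal F\to\mathcal R$ is generated by the exchange relations*
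$$\ell_i\otimes\ell^bt_p-\ell_j\otimes\ell^{\,b+e_i-e_j}t_p\qquad(b,\ b+e_i-e_j\in P_p).$$
*In particular, every $I_P$ is of fiber type. The ring $\mathcal R$ is normal and Cohen–Macaulay.*

**Theorem D (generalized star configurations).** *Let $1\le a\le n$.*

1. *The ideal $I_a$ is of fiber type. Present its Rees algebra over $R$ by variables $X_A\mapsto t\prod_{i\in A}\ell_i$, for $|A|=a$. The defining ideal is generated by:*
   * *$\ell_iX_{A\cup j}-\ell_jX_{A\cup i}$, for $|A|=a-1$ and $i,j\notin A$;*
   * *$X_AX_B-X_{A'}X_{B'}$, for $\mathbf 1_A+\mathbf 1_B=\mathbf 1_{A'}+\mathbf 1_{B'}$;*
   * *$\sum_{i\in C}\gamma_iX^{[c+e_i]}$, for each circuit $C$ with dependence $\sum_{i\in C}\gamma_i\ell_i=0$, each $1\le N<|C|$, and each $c\in\mathbb N^E$ with $c(E)=Na-1$ and $c+\mathbf 1_C\le(N,\dots,N)$.*

   *Here $X^{[q]}$ is any monomial $X_{A_1}\cdots X_{A_N}$ with $\sum_p\mathbf 1_{A_p}=q$.*

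2. *The Betti numbers of $I_1,\dots,I_n$ and the Tutte polynomial $T_M$ determine each other:*
$$\sum_{a=1}^n\sum_i\beta_i(I_a)\,s^{n-a}t^i=\frac{s^k(1+t)^k\,T_M\!\left(1+\frac1{s(1+t)},\,s\right)-s^n}{1+st}.$$

The main new results are Theorem A, the linear quotients and Betti numbers in Theorem B, and the presentations in Theorems C and D. Theorem B(3) also follows from [EFL]; we give an elementary proof. The Cohen–Macaulay assertion is a short deduction from [EFL], which is used nowhere else.

Theorem A describes the special fiber relative to the toric ring. We do not determine the equations of that toric ring for general $P$. They are the subject of White's quadratic generation problem (see [La]).

Everything rests on Theorem 3.1: each product $\ell^b$ is either separated from the heavier products by a valuation, or expressed through them by a determinant. Its proof uses the discounting method for games [Sh]. The link between such games and tropical inequalities is developed in [AGG].

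## 2. Preliminaries

### Polymatroids

A set $A$ is *tight* for $b\in P$ if $b(A)=\rho(A)$. Write $i\to_bj$ if $b+e_i-e_j\in P$. We use these standard facts [Fu].

* **(P1)** If $P,P'$ have rank functions $\rho,\rho'$, then $P+P'$ is the polymatroid with rank function $\rho+\rho'$. So a set is tight for $b+b'$ exactly when it is tight for both $b$ and $b'$.
* **(P2)** Tight sets are closed under union and intersection. We have $i\to_bj$ exactly when every tight set containing $i$ contains $j$. Thus $\to_b$ is reflexive and transitive, and the tight sets are the sets closed under $\to_b$.
* **(P3)** The points of $P$ for which a given chain $\emptyset=Y_0\subseteq\dots\subseteq Y_m=E$ is tight form a product of polymatroids on the layers $Y_p\setminus Y_{p-1}$.
* **(P4)** The point $b$ minimizes $u\in\mathbb R^E$ on $P$ if and only if $u_i\ge u_j$ whenever $i\to_bj$.

The next statement is a form of the classical no-shortcut lemma.

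**Lemma 2.1.** *Suppose $i_q\to_bj_q$ for $1\le q\le m$, and $i_q\not\to_bj_p$ for $p<q$. Then $b+\sum_q(e_{i_q}-e_{j_q})\in P$.*

*Proof.* The sets $Y_q=\{h:h\not\to_bj_p\text{ for all }p<q\}$ form a decreasing chain, and they are tight by (P2). Both $i_q$ and $j_q$ lie in $Y_q\setminus Y_{q+1}$. So the chain is tight for $b+e_{i_q}-e_{j_q}$, and this point differs from $b$ only in the $q$-th layer. Now apply (P3). ∎

### Valuations

A vector $v$ lies in $\mathcal T$ if and only if
$$v_j\ge\min_{h\in C\setminus j}v_h\qquad\text{for every circuit $C$ and every }j\in C.\tag{2.1}$$
The set $\mathcal T$ is closed under adding constants and under coordinatewise minimum. By (P4), so is the set of witnesses of any $b$.

Given $v\in\mathcal T$, choose a basis $B$ of $M$ that contains a basis of each flat $\{i:v_i\ge t\}$. Regard the $\ell_i$ with $i\in B$ as the variables of $R$, and give them the weights $v_i$. Let $\nu_v(g)$ be the lowest weight of a monomial of $g$. This is a valuation.

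We have $\nu_v(\ell_j)=v_j$ for every $j\in E$. Indeed, $\ell_j$ is spanned by the variables of weight at least $v_j$, but not by those of larger weight. If $v\ge0$, then $\nu_v\ge0$ on $R$, and
$$\{g:\nu_v(g)>0\}=\mathfrak p_{\{i:\,v_i>0\}}.\tag{2.2}$$
If $v$ is a witness for $b$, then
$$\nu_v(\ell^{b'})-\nu_v(\ell^b)\ \ge\ \omega\cdot b'-\omega\cdot b\qquad\text{for all }b'\in P.\tag{2.3}$$

## 3. A valuation or a determinant

Call a determinantal relation $y^cD$ *adapted to $b$* if there are elements $j_q\in A_q$ such that $c=b-\sum_qe_{j_q}$ and
$$i\to_bj_q,\qquad i\not\to_bj_p\ \ (p<q)\qquad\text{for every $q$ and every }i\in A_q.\tag{$*$}$$
By Lemma 2.1, condition $(*)$ already implies the support condition in the definition of a determinantal relation.

**Theorem 3.1.** *Let $\omega\in\mathbb R^E$ be arbitrary, and let $b\in P$. Exactly one of the following holds.*

* *(a) The point $b$ is standard.*
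* *(b) There is a determinantal relation adapted to $b$ of the form*
$$y^b+\sum_{\omega\cdot b'>\omega\cdot b}\gamma_{b'}y^{b'}.$$

*Proof.* The two cases exclude each other by (2.3). Write $\to$ for $\to_b$.

**Step 1: a fixed point.** For $u\in\mathbb R^E$ put
$$\psi_j(u)=\max_{C\ni j}\ \min_{h\in C\setminus j}\,(u_h+\omega_h-\omega_j),\qquad \Psi_i(u)=\max\big(\{0\}\cup\{\psi_j(u):i\to j\}\big).$$
Here $C$ runs over the circuits of $M$, and $\psi_j=-\infty$ if $j$ lies in no circuit. Every circuit has at least two elements, since the $\ell_i$ are nonzero.

The map $\Psi:\mathbb R^E\to\mathbb R^E$ is 1-Lipschitz in the supremum norm. By Banach's theorem, for each $0<\lambda<1$ there is a vector $u^\lambda\ge0$ with
$$u^\lambda=\lambda\,\Psi(u^\lambda).$$
If $i\to j$, then transitivity gives $\Psi_i\ge\Psi_j$, and hence $u_i^\lambda\ge u_j^\lambda$.

Choose a sequence $\lambda\to1$ along which every coordinate of $u^\lambda$ converges in $[0,\infty]$. Let $\Omega$ be the set of coordinates that tend to $\infty$.

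Suppose $\Omega=\emptyset$. The limit $u$ satisfies $u=\Psi(u)$. The inequalities $u_j\ge\psi_j(u)$ say that $v=u+\omega$ satisfies (2.1). By (P4), $b$ minimizes $u=v-\omega$. So (a) holds.

**Step 2: the blocks.** Suppose $\Omega\ne\emptyset$. Fix $\lambda$ so far along the sequence that $u=u^\lambda$ and $v=u+\omega$ satisfy
$$u_i>0,\qquad u_i>u_h,\qquad v_i>v_h\qquad(i\in\Omega,\ h\notin\Omega).$$
Call $j\in\Omega$ a *pivot* if it is the unique minimizer of $v$ on some circuit $C_j$. Such a circuit lies in $\Omega$. We claim:

$(\dagger)$ *For every $i\in\Omega$ there is a pivot $j$ with $i\to j$ and $u_j=u_i$.*

Since $\Psi_i(u)=u_i/\lambda>0$, there is a $j$ with $i\to j$ and $\psi_j(u)=\Psi_i(u)$. Then
$$\Psi_j(u)\ge\psi_j(u)=\Psi_i(u)\ge\Psi_j(u),$$
so $u_j=u_i$ and $j\in\Omega$. Moreover $\psi_j(u)=u_j/\lambda>u_j$, which says that $j$ is a pivot. This proves the claim.

Choose an inclusion-minimal set of pivots that suffices for $(\dagger)$. List it as $j_1,\dots,j_m$, with $u_{j_1}\ge\dots\ge u_{j_m}$. Partition $\Omega$ into the sets
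$$A_q=\{i\in\Omega:\ q\text{ is the least index with }i\to j_q\}.$$

The function $u$ takes the value $u_{j_q}$ throughout $A_q$. Indeed, for $i\in A_q$ there is an index $q'\ge q$ with $u_{j_{q'}}=u_i$, and then $u_i\ge u_{j_q}\ge u_{j_{q'}}=u_i$.

Also $j_q\in A_q$. Otherwise $j_q\to j_p$ for some $p<q$ with $u_{j_p}=u_{j_q}$. By transitivity $j_q$ could then be omitted, contrary to minimality.

Thus $(*)$ holds.

**Step 3: the determinant.** Let $f_p\in U$ be the dependence supported on $C_{j_p}$, scaled so that $y_{j_p}$ has coefficient $1$. Put $D=\det(f_p|_{A_q})$ and $c=b-\sum_qe_{j_q}$. Then $y^cD$ is adapted to $b$.

Each term in the full expansion of $D$ is a scalar multiple of a monomial $\prod_py_{h_p}$, where $h_p\in C_{j_p}\cap A_{\tau(p)}$ for a permutation $\tau$. This monomial uses one element from every block, so
$$\sum_pu_{h_p}=\sum_pu_{j_p}.$$
The $j_p$ are pivots, so
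$$\sum_pv_{h_p}\ge\sum_pv_{j_p},$$
with equality only if $h_p=j_p$ for all $p$. In that case $\tau$ is the identity and the scalar is $1$.

Since $\omega=v-u$, the unique term of $D$ of lowest $\omega$-weight is $\prod_py_{j_p}$. So (b) holds. ∎

**Corollary 3.2.** *Let $\omega$ be injective on $P$. The $\ell^b$ with $b$ standard form a basis of $V_P$. Choosing one relation as in (b) for each nonstandard $b$ gives a basis of $Z_P$.*

*Proof.* By descending induction on weight, the chosen relations reduce every monomial of $S_P$ to a combination of standard monomials. These relations are independent, because their lowest terms are distinct. A dependence among standard products would express the one of lowest weight through heavier ones, contradicting (2.3). ∎

**Proof of Theorem A.** The first assertion follows from Corollary 3.2.

Let $\omega$ have $\mathbb Q$-linearly independent entries. By the same corollary, the initial ideal is spanned by the nonstandard monomials of the sets $NP$. Each of them is the lowest term of a determinantal relation.

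It remains to bound the degree $N$ of a minimal generator $y^q$ of the initial ideal. Suppose $N\ge2$, and write $q=b_1+\dots+b_N$ with $b_p\in P$. Every $q-b_p$ is standard in $(N-1)P$. Observe that a vector is a witness for a sum of points of $P$ exactly when it is a witness for each summand.

If some $b_p$ lay in the affine span of the others, a witness for $q-b_p$ would also be a witness for $b_p$, and hence for $q$. So $b_1,\dots,b_N$ are affinely independent.

A witness for $q-b_N$ is a witness for every sum of copies of $b_1,\dots,b_{N-1}$. Therefore distinct monomials of a given degree in $\ell^{b_1},\dots,\ell^{b_{N-1}}$ are distinct standard products, and are linearly independent. So these $N-1$ forms are algebraically independent, and $N-1\le k$. ∎

## 4. Proof of Theorem B

**(1)** Minimal generation is Corollary 3.2. Fix a standard $b$ and put
$$H_b=(\ell^{b'}:\ b'\in P,\ \omega\cdot b'>\omega\cdot b).$$
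By Theorem 3.1, $H_b$ is generated by the standard products that precede $\ell^b$.

Normalize all witnesses of $b$ to have minimum entry $0$. Taking the coordinatewise minimum of finitely many of them gives a witness $v\ge0$ with $\{i:v_i>0\}=F_b$. In particular, $F_b$ is a flat. If $g\ell^b\in H_b$, then (2.3) gives $\nu_v(g)>0$. By (2.2),
$$H_b:\ell^b\subseteq\mathfrak p_{F_b}.$$

For the reverse inclusion, adjoin a disjoint copy $E'$ of $E$, with $\ell_{h'}=\ell_h$ and $\omega_{h'}=0$. Consider the polymatroid
$$\widetilde P=P\times\{e_{h'}:h\in E\}$$
on $E\sqcup E'$. Let $i\in F_b$.

We claim that $(b,e_{i'})$ is not standard in $\widetilde P$. By (2.1), a witness would take equal values at $h$ and $h'$ for every $h$. Its restriction to $E$ would therefore be a witness for $b$ that attains its minimum at $i$. This contradicts $i\in F_b$.

Theorem 3.1 now expresses $\ell_i\ell^b$ as a linear combination of products $\ell_h\ell^{b'}$ with $\omega\cdot b'>\omega\cdot b$. Hence $\ell_i\in H_b:\ell^b$.

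**(2)** By (1), $I_P$ has a filtration whose quotients are the modules $(R/\mathfrak p_{F_b})(-d)$, one for each standard $b$. Each quotient has a $d$-linear Koszul resolution. For degree reasons, all connecting maps in the long exact sequences of $\operatorname{Tor}^R(-,K)$ vanish. So $I_P$ has a linear resolution, and the Betti numbers add.

**(3)** We induct on $k$. Put $J=\bigcap_F\mathfrak p_F^{z(F)}$. Then $I_P\subseteq J\subseteq\mathfrak m^d$, where $\mathfrak m=\mathfrak p_E$. We may assume $d>0$.

For a flat $F$, the set
$$P_F=\{b|_F:\ b\in P,\ E\setminus F\text{ is tight for }b\}$$
is a polymatroid by (P3). If $E\setminus F$ is not tight for $b$, then (P2) allows us to move one unit of $b$ from $F$ to $E\setminus F$. So every $b|_F$ dominates a point of $P_F$. In particular, the minimum of $b(G)$ over $P_F$ is $z(G)$ for every $G\subseteq F$.

Let $\mathfrak q\ne\mathfrak m$ be a prime ideal, and let $F=\{i:\ell_i\in\mathfrak q\}$, a proper flat. The forms outside $F$ are units in $R_{\mathfrak q}$. Hence
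$$I_PR_{\mathfrak q}=I_{P_F}R_{\mathfrak q},\qquad JR_{\mathfrak q}=\bigcap_{G\subseteq F}\mathfrak p_G^{z(G)}R_{\mathfrak q},$$
where $G$ runs over flats. If $F=\emptyset$, both ideals are the unit ideal. Otherwise they agree by the induction hypothesis for $K[\ell_i:i\in F]$ and flat extension.

Thus $J/I_P$ is a submodule of $H^0_{\mathfrak m}(R/I_P)$, concentrated in degrees at least $d$. By (2), $\operatorname{reg}(R/I_P)=d-1$. So $J/I_P=0$. ∎

## 5. Proof of Theorem C

Let $\Delta=\{e_1,\dots,e_n\}$. This is a polymatroid, and $I_{Q+\Delta}=\mathfrak mI_Q$ for every polymatroid $Q$. We first show that multiplication by $\mathfrak m$ creates only the obvious relations.

**Proposition 5.1.** *For every polymatroid $Q$,*
$$Z_{Q+\Delta}=S_1Z_Q+US_Q.$$

*Proof.* The right side is clearly contained in the left. By Corollary 3.2, it suffices to treat a determinantal relation $y^cD$ adapted to a point $b\in Q+\Delta$.

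Put $Y=\{x\in E:b-e_x\in Q\}$, a nonempty set, and let $x\in Y$. By (P1), the nonempty tight sets for $b$ are the tight sets for $b-e_x\in Q$ that contain $x$. Also $x\to_{b-e_x}j$ exactly when $j\in Y$. By (P2),
$$i\to_bj\quad\Longleftrightarrow\quad j\in Y\ \text{ or }\ i\to_{b-e_x}j.\tag{5.1}$$

Suppose that no $j_q$ lies in $Y$, and choose any $x\in Y$. By (5.1), condition $(*)$ also holds at $b-e_x\in Q$. So $y^{c-e_x}D\in Z_Q$, and $y^cD\in S_1Z_Q$.

Suppose instead that some $j_q$ lies in $Y$. Then $i\to_bj_q$ for every $i$, so $(*)$ forces $q=m$. Take $x=j_m$. By (5.1), condition $(*)$ holds at $b-e_x$ for the blocks $A_1,\dots,A_{m-1}$. Lemma 2.1 gives
$$c+e_{i_1}+\dots+e_{i_{m-1}}\in Q\qquad(i_1\in A_1,\dots,i_{m-1}\in A_{m-1}).\tag{5.2}$$
Add the first $m-1$ columns of the matrix to the last one, which becomes $(f_1,\dots,f_m)^{\mathsf T}$. Expanding along that column gives
$$y^cD=\sum_p\pm f_p\,y^cD_p,$$
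where the $D_p$ are the maximal minors of the first $m-1$ columns. By (5.2), $y^cD_p\in S_Q$. So $y^cD\in US_Q$. ∎

For $b\in Q$ and $i\to_bj$ define
$$\sigma(b;i,j)=\ell_i\otimes\ell^b-\ell_j\otimes\ell^{\,b+e_i-e_j}\ \in\ R_1\otimes V_Q.$$

**Corollary 5.2.** *The elements $\sigma(b;i,j)$ generate the kernel of $R\otimes V_Q\to I_Q$ as an $R$-module.*

*Proof.* By Theorem B(2), the kernel is generated by its elements in $R_1\otimes V_Q$. Lift such an element to $\xi\in S_1\otimes S_Q$. Multiplication sends $\xi$ into $Z_{Q+\Delta}$.

By Proposition 5.1, we can subtract from $\xi$ an element of $S_1\otimes Z_Q+U\otimes S_Q$ so that its product in $S$ becomes zero. This does not change its image in $R_1\otimes V_Q$.

The kernel of $S_1\otimes S_Q\to S$ is spanned by differences of monomial tensors with equal products. These differences map to the $\sigma(b;i,j)$. ∎

### The presentation

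Fix a degree $(m_1,\dots,m_r)$ in the variables $t_p$, and put $Q=\sum_pm_pP_p$. By Corollary 5.2, it suffices to show that each $\sigma(b;i,j)$ for $Q$ lies in the ideal generated by the exchange relations of $P_1,\dots,P_r$. We suppress the powers of the $t_p$.

Write $b=b_1+\dots+b_N$, with $m_p$ of the summands in $P_p$. Form the directed graph whose arcs are those of all the relations $\to_{b_q}$. The set of elements reachable from $i$ is tight for every $b_q$, and hence for $b$. It therefore contains $j$.

We induct on the length of a shortest path from $i$ to $j$. If the length is zero, then $\sigma(b;i,j)=0$. Otherwise, renumber the summands so that the first arc is $i\to_{b_1}h$. Then
$$\sigma(b;i,j)=(1\otimes\ell^{\,b-b_1})\,\sigma(b_1;i,h)+\sigma(b+e_i-e_h;\,h,j).$$
The first term lies in the required ideal.

For the second term, replace $b_1$ by $b_1'=b_1+e_i-e_h$. We check that the rest of the path survives this change. Let $g\to_{b_1}g'$ be a later arc of the path. The path is shortest, so $i\not\to_{b_1}g'$. Lemma 2.1, applied to the pairs $(g,g')$ and $(i,h)$ in this order, gives $g\to_{b_1'}g'$. Arcs belonging to the other summands are unchanged. So the induction hypothesis applies to the second term.

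This proves the presentation. For $r=1$, the exchange relations are equations of the symmetric algebra, so $I_P$ is of fiber type.

### Normality

Every product of the ideals $I_{P_p}$ has the form $I_Q$. By Theorem B(3), it is an intersection of powers of linear primes, so it is integrally closed. Hence $\mathcal R$ is normal.

### The Cohen–Macaulay property

Let $W$ be the wonderful variety of the arrangement. It is smooth and projective of dimension $k-1$. Every polymatroid $Q$ determines a globally generated line bundle $\mathcal L_Q$ on $W$, and $\mathcal L_{Q+Q'}=\mathcal L_Q\otimes\mathcal L_{Q'}$. The first main theorem of [EFL] gives:

* $H^0(W,\mathcal L_Q)=V_Q$, and $H^i(W,\mathcal L_Q)=0$ for $i>0$;
* $H^i(W,\mathcal L_Q^{-1})=0$ for $i\ne k-1$, whenever $\operatorname{conv}Q$ has dimension $n-1$.

Put $P_0=\Delta$. Let $\mathbb P$ be the bundle of rank one quotients of $\bigoplus_{p=0}^r\mathcal L_{P_p}$. It has dimension $k+r-1$. For $N\ge0$,
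$$H^i(\mathbb P,\mathcal O(N))=\bigoplus_{m_p\ge0,\ \sum m_p=N}H^i\big(W,\mathcal L_{\sum m_pP_p}\big).$$
For $N>0$,
$$H^i(\mathbb P,\mathcal O(-N))=\bigoplus_{m_p\ge1,\ \sum m_p=N}H^{i-r}\big(W,\mathcal L_{\sum m_pP_p}^{-1}\big).$$
In the second formula every polytope has $\Delta$ as a summand, so it has dimension $n-1$.

Hence the section ring of $\mathcal O(1)$ is $\mathcal R$, with its standard total grading. Moreover, $H^i(\mathbb P,\mathcal O(N))=0$ for $0<i<k+r-1$ and all $N\in\mathbb Z$.

Let $g:\mathbb P\to\operatorname{Proj}\mathcal R$ be the induced morphism. Applying the Leray spectral sequence and Serre vanishing for $N\gg0$, we get $g_*\mathcal O=\mathcal O$ and $R^ig_*\mathcal O=0$ for $i>0$. So $\mathcal O(N)$ has the same cohomology on $\operatorname{Proj}\mathcal R$ as on $\mathbb P$, for all $N$.

Therefore the local cohomology of $\mathcal R$ at its irrelevant ideal vanishes below $\dim\mathcal R=k+r$. ∎

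## 6. Proof of Theorem D

Let $P=\{b\in\{0,1\}^E:b(E)=a\}$. Then $I_P=I_a$, and
$$NP=\{b\in\mathbb N^E:\ b_i\le N\text{ for all }i,\ \ b(E)=Na\}.$$
For $b\in NP$ and $i\ne j$, we have $i\to_bj$ exactly when $b_i<N$ and $b_j>0$.

### The equations

By Theorem C, $I_a$ is of fiber type, and the first family of equations generates the Rees ideal modulo the equations of the special fiber. The second family defines the toric ring $\bigoplus_NS_{NP}$ [St, Theorem 14.2]. It remains to show that the third family generates $\bigoplus_NZ_{NP}$.

Consider a nonzero determinantal relation adapted to $b\in NP$. At most one of its blocks has more than one element. Indeed, suppose $p<q$, $i\in A_p\setminus j_p$ and $i'\in A_q\setminus j_q$. Then $b_{j_p}>0$ and $b_{i'}<N$. So $i'\to_bj_p$, contradicting $(*)$.

Factoring the variables out of the singleton columns shows that the relation is a Laurent monomial times a linear form $f$. Since $R$ is a domain, $f\in U$. The form $f$ is a linear combination of circuit dependences supported inside its support. By Corollary 3.2, $Z_{NP}$ is therefore spanned by the elements
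$$y^c\sum_{i\in C}\gamma_iy_i,\qquad\text{where }c+e_i\in NP\text{ for all }i\in C.$$
As $|C|\ge2$, the condition on $c$ says that $c\ge0$, $c(E)=Na-1$ and $c+\mathbf 1_C\le(N,\dots,N)$.

It remains to remove the relations with $N\ge|C|$. Let $A_0$ be the set of coordinates where $c+\mathbf 1_C$ equals $N$. Then
$$N|A_0|\le Na-1+|C|<N(a+1),$$
so $|A_0|\le a$. Since $N\ge2$, the support of $c$ contains $A_0$ and has at least $a$ elements. Choose an $a$-set $A$ with $A_0\subseteq A\subseteq\operatorname{supp}c$.

The vector $c-\mathbf 1_A$ satisfies the same conditions with $N-1$ in place of $N$. So the relation is $y^{\mathbf 1_A}$ times a relation of the same kind in degree $N-1$. This proves (1).

### The Betti numbers

Take $\omega_i=2^{-i}$, and write $b=\mathbf 1_{E\setminus T}$. Write $\operatorname{cl}$ for closure in $M$. Call $T\subseteq E$ *admissible* if no $j\notin T$ lies in $\operatorname{cl}(T\cap[j-1])$. Put $p=\max(E\setminus T)$. We claim that

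$$b\text{ is standard}\iff T\text{ is admissible},\qquad\text{and then }F_b=\operatorname{cl}(T\cap[p-1]).\tag{6.1}$$

By (P4), the witnesses are, up to adding constants, the vectors $v\in\mathcal T$ with $v\ge\omega$ on $T$ and $v\le\omega$ off $T$. Suppose such a $v$ exists. Every $j\in\operatorname{cl}(T\cap[j-1])$ has $v_j>\omega_j$, so $T$ is admissible. Also $v>\omega_p\ge v_p$ on $\operatorname{cl}(T\cap[p-1])$, so this flat lies in $F_b$.

Conversely, if $T$ is admissible, then
$$v_h=\max\big(\{\omega_p\}\cup\{\omega_i:h\in\operatorname{cl}(T\cap[i])\}\big)$$
defines a witness. It exceeds its minimum exactly on $\operatorname{cl}(T\cap[p-1])$. This proves (6.1).

Put $u=1+t$. Let $G_j$ be the sum of $s^{|T|}u^{\operatorname{rk}T}$ over the admissible sets of the restriction $M|[j]$. Let $L_j$ be the part of $G_{j-1}$ coming from the sets $T$ with $j\notin\operatorname{cl}T$. Group the standard points by the value of $p$. Then Theorem B(2) and (6.1) give
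$$\sum_{a=1}^n\sum_i\beta_i(I_a)\,s^{n-a}t^i=\sum_{p=1}^ns^{n-p}L_p.$$

To extend an admissible set $T$ from $[j-1]$ to $[j]$, we must add $j$ if $j\in\operatorname{cl}T$. Otherwise we may either add it or omit it. Hence
$$G_j=s(G_{j-1}-L_j)+(1+su)L_j=sG_{j-1}+(1+st)L_j.$$
Since $G_0=1$, it follows that
$$\sum_{p=1}^ns^{n-p}L_p=\frac{G_n-s^n}{1+st}.$$

It remains to identify $G_n$. The map $A\mapsto\{j:j\in\operatorname{cl}(A\cap[j])\}$ sends each subset of $E$ to an admissible set of the same rank. Its fiber over an admissible set $T$ consists of the subsets of $T$ that contain all $\operatorname{rk}T$ elements $j\in T$ with $j\notin\operatorname{cl}(T\cap[j-1])$. Summing the defining expansion of the Tutte polynomial over these fibers gives
$$T_M(x,y)=\sum_{T\text{ admissible}}(x-1)^{k-\operatorname{rk}T}\,y^{|T|-\operatorname{rk}T}.$$
Therefore
$$G_n=(su)^k\,T_M\!\left(1+\frac1{su},\,s\right).$$
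This proves the formula in (2). The change of variables is birational, so the Betti numbers also determine $T_M$. ∎

**Example.** For the $B_3$ arrangement considered in [AGT], the formula gives the Betti numbers $(25,42,18)$ for $I_6$, $(23,37,15)$ for $I_7$, and $(9,8)$ for $I_8$. The first entries agree with the numbers of generators computed there.
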